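\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[2]{\langle #1\,#2\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the node insertion theorem]{A short proof of the node insertion theorem for toric gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski, Mason and Tod showed that the twistor patching matrices of toric ALF gravitational instantons are generated from a constant matrix by inserting one pole at a time, and that those with $n$ poles have $2n-1$ moduli. We give a short proof. A patching matrix plus a constant skew matrix has rank one, and therefore factorises into two polynomial vectors. Removing a pole then takes one linear equation, and the coefficients of the two vectors are global coordinates on the moduli space, which splits into $n+1$ families.
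\end{abstract}
\maketitle

\section{Introduction}
A toric gravitational instanton is a complete, non-compact Ricci-flat four-manifold with square-integrable curvature and an isometric action of $T^2$. The fixed points of the action are called nodes. Asymptotically locally flat (ALF) examples include the multi-Taub--NUT, Euclidean Kerr and Chen--Teo \cite{CT} metrics, and the instantons of Li and Sun \cite{LS}, which can have any number of nodes.

Twistor theory \cite{Ward,WM,FW} encodes such a metric in a patching matrix $P(w)$ depending on one complex variable. Let $\cC_n$ be the set of real symmetric $2\times2$ matrices, rational in $w$, such that
\[
\det P=-1,\qquad P(\infty)=g_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and $P$ has exactly $n$ poles, all real and simple.\footnote{The residues have rank one, since $\det P$ has no double poles. Any other real symmetric value at infinity with determinant $-1$ is reduced to $g_0$ by $P\mapsto MPM^t$ with a constant $M\in SL(2,\R)$.} The patching matrix of an ALF instanton with $n$ nodes belongs to $\cC_n$ \cite[\S3.1]{DMT}. For small $n$ the determinant condition was studied by elimination in \cite{DT,Tod}. Dunajski, Mason and Tod then described $\cC_n$ for every $n$ \cite[Theorem 1.1]{DMT}. Our purpose is to give a simpler proof of their theorem, in the following slightly sharper form.

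\begin{theo}\label{main}
For $a,\mu\in\R$ and a non-zero column vector $u\in\R^2$ set
\[
B=\Id+\frac{\mu}{w-a}\,uu^t\epsilon,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
\begin{enumerate}
\item Suppose that $P_n\in\cC_n$ is regular at $a$ and that $u^t\epsilon P_n(a)\epsilon u=0$. Then $BP_nB^t\in\cC_{n+1}$, except for $\mu=0$ and at most one other value of $\mu$. For the exceptional values $BP_nB^t\in\cC_n$.
\item Every element of $\cC_{n+1}$ is of this form, with $a$ any prescribed one of its poles. It is therefore obtained from $g_0$ by $n+1$ insertions.
\item For $n\geq1$, the quotient of $\cC_n$ by translations of $w$ has dimension $2n-1$. It is the disjoint union of $n+1$ families, each parametrised by a non-empty open subset of $\R^{2n-1}$.
\end{enumerate}
\end{theo}

The exceptional values of $\mu$ are not mentioned in the statement in \cite{DMT}, but they have to be excluded (Example \ref{exceptional}). They are the zeros of the residue computed in \cite[Proposition 4.2]{DMT}.

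The proof in \cite{DMT} expands $BP_nB^t$ at $w=a$, cancels a double pole, and finds the new residue from an eigenvector relation. Removing a pole leads to a quadratic equation for $\mu$, and a further determinant identity is needed to show that its roots are real. The dimension is obtained by counting parameters and equations. We replace all of this by one observation: the condition $\det P=-1$ says that $P+\epsilon$ has rank one. Hence
\[
P+\epsilon=\frac{xy^t}{\Delta},\qquad \Delta=\tfrac12\,x^t\epsilon y,
\]
for two polynomial vectors $x$ and $y$, on which $B$ acts linearly. A node is removed by making one of the vectors vanish there, and the moduli are the coefficients of $x$ and $y$.

The ingredients have precedents. The vectors $x,y$ are the principal spinors \cite{PR} of the symmetric spinor $P$, and their slopes are the Ernst potentials on the axis (Remark \ref{ernst}). In Lorentzian signature rational Ernst potentials on the axis are a standard way to parametrise solitons \cite{MR}, and our formula for $\Delta$ is the analogue of Neugebauer's equation for the positions of the poles, see \cite[\S2.4]{TFM}. There the two vectors are complex conjugate. Here they are real and independent, and their degrees may differ. Removing poles one at a time by simple factors goes back to Uhlenbeck \cite{Uh}, and nilpotent factors such as $B$ appear in \cite{Go}. Two recent papers \cite{Ak,ADN} study toric instantons through a factorisation of the Belinski--Zakharov determinants, which concerns the metric rather than the set $\cC_n$. No result from any of these works is used in the proof.

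The factorisation is established in \S\ref{sec:fact}, and Theorem \ref{main} is proved in \S\ref{sec:rec}. The last sections, which the proof does not need, treat the asymptotically locally Euclidean (ALE) case and some examples.

\section{Factorisation of the patching matrix}\label{sec:fact}
Write $\br{x}{y}=x^t\epsilon y=x_1y_2-x_2y_1$. For any vectors $x,y$ and any symmetric $P$,
\be\label{ids}
xy^t-yx^t=\br{x}{y}\,\epsilon,\qquad \det(P+\epsilon)=\det P+1 .
\ee

\begin{defi}
A \emph{pair of type $(p,q)$} consists of real polynomial vectors
\be\label{pair}
x=\begin{pmatrix}1\\-1\end{pmatrix}w^p+\dots,\qquad
y=\begin{pmatrix}1\\1\end{pmatrix}w^q+\dots,
\ee
where the dots are terms of lower degree. Then $\Delta=\frac12\br{x}{y}$ is monic of degree $p+q$. The pair is \emph{admissible} if the roots of $\Delta$ are real and simple, and neither $x$ nor $y$ vanishes at any of them.
\end{defi}

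A zero of $x$ or $y$ is a root of $\Delta$, so the vectors of an admissible pair vanish nowhere in $\C$. Equivalently, each has coprime components.

\begin{lemma}\label{lem}
The formula
\be\label{fact}
P+\epsilon=\frac{xy^t}{\Delta}
\ee
is a bijection between admissible pairs with $p+q=n$ and matrices $P\in\cC_n$. The poles of $P$ are the roots of $\Delta$.
\end{lemma}

\noindent{\bf Proof.}
Given an admissible pair, $P$ is symmetric with determinant $-1$ by \eqref{ids}. Its poles are the roots of $\Delta$, they are simple, and $P(\infty)=g_0$ because
\be\label{infty}
g_0+\epsilon=\begin{pmatrix}1\\-1\end{pmatrix}\begin{pmatrix}1&1\end{pmatrix}.
\ee
Conversely, let $P\in\cC_n$. By \eqref{ids} the non-zero matrix $P+\epsilon$ has rank one over the field $\R(w)$. So it equals $h\,xy^t$, where $h\in\R(w)$ and each of $x,y$ is a real polynomial vector with coprime components. These vectors span the column and row spaces, and are thus unique up to constant factors. Letting $w\to\infty$ and using \eqref{infty}, we see that exactly one choice of the factors gives \eqref{pair}. The skew part of $P+\epsilon=h\,xy^t$ now gives $h=1/\Delta$. Since $xy^t$ vanishes nowhere, the poles of $P$ are the roots of $\Delta$, with multiplicity. Hence the pair is admissible and $p+q=n$.
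\hfill$\Box$

\section{Recursive construction and moduli}\label{sec:rec}
We now prove Theorem \ref{main}. The matrix $uu^t\epsilon$ has square zero. Therefore $\det B=1$, so that $B\epsilon B^t=\epsilon$, and $B^{-1}$ is obtained by changing the sign of $\mu$. Moreover $B$ is regular and invertible for $w\neq a$, and $B(\infty)=\Id$. Thus $P\mapsto BPB^t$ preserves symmetry, the determinant, the value at infinity, and the poles away from $a$ together with their orders. Only the point $w=a$ has to be examined.

From \eqref{fact} we read off
\be\label{act}
BPB^t+\epsilon=\frac{(Bx)(By)^t}{\Delta},\qquad Bx=x+\mu\,\frac{\br{u}{x}}{w-a}\,u,
\ee
and
\be\label{null}
u^t\epsilon P\epsilon u=\frac{\br{u}{x}\br{y}{u}}{\Delta}.
\ee
If $x(a)$ is a multiple of $u$, then $Bx$ is a polynomial with the same leading term as $x$, and
\be\label{value}
(Bx)(a)=x(a)+\mu\,\br{u}{x'(a)}\,u .
\ee
The same holds for $y$, and the roles of $x$ and $y$ can be exchanged in each argument below.

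\subsection{Node insertion}\label{sec:ins}
{\bf Proof of (1).} Let $(x,y)$ be the pair of $P_n$, so that $\Delta(a)\neq0$. By \eqref{null} one of $x(a),y(a)$ is a multiple of $u$, say $x(a)$. Then $\br{u}{y(a)}\neq0$, so $By$ has a simple pole at $a$ unless $\mu=0$. The vector $Bx$ is regular at $a$. As $x(a)\neq0$, its value \eqref{value} vanishes for at most one $\mu$. By \eqref{act}, $BP_nB^t$ is regular at $a$ for these exceptional values, and has a simple pole at $a$ for all others.
\hfill$\Box$

\subsection{Node removal}
{\bf Proof of (2).} Let $a$ be a pole of $P\in\cC_{n+1}$, and let $(x,y)$ be the pair of $P$. Since $\Delta(a)=0$, both $x(a)$ and $y(a)$ are multiples of one real vector $u\neq0$. Since
\[
\br{x'(a)}{y(a)}+\br{x(a)}{y'(a)}=2\Delta'(a)\neq0,
\]
one of $\br{u}{x'(a)}$ and $\br{u}{y'(a)}$ is non-zero, say the second. By \eqref{value} we can choose $\mu\in\R$ so that
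\[
(B^{-1}y)(a)=y(a)-\mu\,\br{u}{y'(a)}\,u=0 .
\]
Put $P_n=B^{-1}PB^{-t}$. Cancelling $w-a$ in \eqref{act} gives $P_n+\epsilon=\tilde x\tilde y^t/\tilde\Delta$, where
\[
\tilde x=B^{-1}x,\qquad \tilde y=\frac{B^{-1}y}{w-a},\qquad \tilde\Delta=\frac{\Delta}{w-a}
\]
are polynomials and $\tilde\Delta(a)\neq0$. So $P_n$ is regular at $a$, and lies in $\cC_n$. As $\tilde x(a)$ is a multiple of $u$, \eqref{null} gives $u^t\epsilon P_n(a)\epsilon u=0$. Hence $P=BP_nB^t$ is an insertion. Repeating the step, we reach $\cC_0=\{g_0\}$.
\hfill$\Box$

\subsection{Counting moduli}\label{sec:count}
{\bf Proof of (3).} Fix one of the $n+1$ types $(p,q)$ with $p+q=n$. The lower coefficients in \eqref{pair} identify the pairs of this type with $\R^{2p+2q}=\R^{2n}$. The admissible pairs form an open subset, because simple real roots stay simple and real, and move continuously, under small real perturbations. This subset is non-empty. Indeed a non-exceptional insertion with $u=x(a)$ produces the admissible pair $(Bx,(w-a)By)$ and raises $q$ by one, while $u=y(a)$ raises $p$ by one. So every type is reached from $(0,0)$.

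Translations of $w$ preserve the type and admissibility, and each orbit contains exactly one pair for which the roots of $\Delta$ sum to zero. This condition is the vanishing of the coefficient of $w^{n-1}$ in $\Delta$, which is a non-zero linear function on $\R^{2n}$. By Lemma \ref{lem}, each type therefore contributes a non-empty open subset of $\R^{2n-1}$ to the quotient.\footnote{These are regular coordinates: the injective map $(x,y)\mapsto\Delta\cdot(P+\epsilon)=xy^t$ is an immersion. If $\dot xy^t+x\dot y^t=0$, then $\br{x}{\dot x}=0$. So $\dot x$ is a polynomial multiple of $x$ of lower degree, whence $\dot x=0$ and $\dot y=0$.}
\hfill$\Box$

\section{The ALE case}
Define $\cC_n^{ALE}$, for $n\geq1$, in the same way as $\cC_n$, with $n$ finite poles and with the condition at infinity replaced by
\be\label{ale}
P_{11}=\frac1{2w}+O(w^{-2}),\qquad P_{12}=O(w^{-2}),\qquad P_{22}=-2w+O(1).
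\ee
The factorisation also gives the ALE companion of Theorem \ref{main}, compare \cite[\S3.2.1 and Theorem 4.8]{DMT}.

\begin{prop}
Every element of $\cC_n^{ALE}$ is obtained from an element of $\cC_{n+1}$ by a real M\"obius transformation of $w$ and a map $P\mapsto MPM^t$ with a constant $M\in SL(2,\R)$. Up to translations, $\cC_n^{ALE}$ is the disjoint union of $n$ families, each parametrised by a non-empty open subset of $\R^{2n-2}$.
\end{prop}

\noindent{\bf Proof.}
For the first claim we follow \cite{DMT}. Choose a real $c$ at which $P$ is regular, and write $P(c)=Mg_0M^t$. Then $M^{-1}P(c+1/w)M^{-t}\in\cC_{n+1}$.

For the second, factorise $P+\epsilon=2xy^t/\br{x}{y}$ as in Lemma \ref{lem}. By \eqref{ale}, $x_2/x_1\sim-2w$ and $y_2/y_1\sim2w$, so we normalise
\[
x=\begin{pmatrix}w^{p-1}+\dots\\-2w^p+\dots\end{pmatrix},\qquad
y=\begin{pmatrix}w^{q-1}+\dots\\2w^q+\dots\end{pmatrix},\qquad p,q\geq1 .
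\]
Now $n=\deg\br{x}{y}=p+q-1$, so there are $n$ types, each with $2n$ lower coefficients. For such vectors \eqref{ale} holds precisely when $x_1y_2+x_2y_1$ has no term in $w^{n-1}$, and the poles sum to zero precisely when $x_1y_2-x_2y_1$ has none. These are two independent linear conditions, and admissibility is open as before.

To see that each type occurs, take $n-1$ distinct real numbers $\alpha_i,\beta_j$ and set
\[
-\frac{x_2}{x_1}=2w-\sum_{i=1}^{p-1}\frac1{w-\alpha_i},\qquad
\frac{y_2}{y_1}=2w-\sum_{j=1}^{q-1}\frac1{w-\beta_j}.
\]
The sum of these functions is $\br{x}{y}/(x_1y_1)$. It increases from $-\infty$ to $\infty$ on each of the $n$ intervals cut out by its poles, so $\br{x}{y}$ has $n$ distinct real roots. Their difference is $O(w^{-1})$, so $P_{12}=O(w^{-2})$.
\hfill$\Box$

\section{Examples}
\begin{rmk}[Ernst potentials]\label{ernst}
On the upper semi-infinite rod, $P$ is built from the squared norm $V$ and the twist potential $\psi$ of a Killing vector \cite{Tod}, and
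\[
P+\epsilon=\frac1V\begin{pmatrix}1&-\psi\\-\psi&\psi^2-V^2\end{pmatrix}+\epsilon
=\frac1V\begin{pmatrix}1\\-(V+\psi)\end{pmatrix}\begin{pmatrix}1&V-\psi\end{pmatrix}.
\]
Thus $p$ and $q$ are the degrees of the rational functions $V+\psi=-x_2/x_1$ and $V-\psi=y_2/y_1$. Changing the sign of $\psi$ exchanges the types $(p,q)$ and $(q,p)$.
\end{rmk}

\begin{example}[Gibbons--Hawking]
For the types $(n,0)$ and $(0,n)$ one of the vectors is constant, and \eqref{fact} becomes
\[
P=g_0+\sum_{k=1}^n\frac{m_k}{w-a_k}\begin{pmatrix}1&\pm1\\\pm1&1\end{pmatrix},\qquad m_k\neq0 .
\]
These are the multi-Taub--NUT patching matrices in the two orientations.
\end{example}

\begin{example}[Kerr--NUT]
After a translation, the general pair of type $(1,1)$ is
\[
x=\begin{pmatrix}w+m+A+N\\-(w-m+A-N)\end{pmatrix},\qquad
y=\begin{pmatrix}w+m-A-N\\w-m-A+N\end{pmatrix}.
\]
It has $\Delta=w^2-(m^2+A^2-N^2)$, and is admissible when $m^2+A^2>N^2$ and $m^2\neq N^2$. The matrix
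\[
P=\frac1\Delta\begin{pmatrix}(w+m)^2-(A+N)^2&2Nw-2mA\\2Nw-2mA&-(w-m)^2+(A-N)^2\end{pmatrix}
\]
is that of Kerr--NUT, with mass $m$, rotation parameter $A$ and NUT parameter $N$.
\end{example}

\begin{example}[An exceptional insertion]\label{exceptional}
Take the Taub--NUT pair $x=(1,-1)^t$, $y=(w+2m,\,w-2m)^t$ with $m\neq0$, for which $\Delta=w$. Let $a\neq0$ and $u=y(a)$. Then $\br{u}{y}=4m(w-a)$, so $By=y+4m\mu\,y(a)$. This vanishes at $a$ when $\mu=-1/(4m)$, and then $BPB^t$ lies in $\cC_1$ rather than $\cC_2$.
\end{example}

\section{Conclusions}
In the variables $(x,y)$ the determinant condition holds identically, and Theorem \ref{main} reduces to the linear formula \eqref{value}. The same variables show that the $2^n$ sequences of null directions in the recursion fill out only $n+1$ families, since the type records only how often each of the two directions was chosen. We have not revisited the other results of \cite{DMT}, such as the Riemann--Hilbert splitting or the identification of the three-node metrics.

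The Li--Sun degrees \cite{LS} of an ALF rod structure for its two orientations add up to $n$ \cite[Remark 2.8]{ADN}, as $p$ and $q$ do. We expect the two pairs of integers to agree for a regular instanton, but we have not proved this.

\end{document}
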